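\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}

\title{K3 surfaces with no rational self-map of degree greater than one over the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

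\begin{abstract}
We prove that a positive proportion of the intersections of three quadrics in $\mathbb P^5_{\mathbb Q}$ have no rational self-map of degree greater than one over $\mathbb Q$, and that the generic polarized K3 surface of any genus has no such map over its field of definition. Both results come from a local obstruction. A self-map of degree $d$ of a maximally degenerate K3 surface induces a branched cover of degree $\sqrt d$ of its skeleton, which is a sphere, and the irrational components of the special fibre behave as orbifold points for this cover. We construct, in every genus, a degeneration for which the resulting orbifold is hyperbolic.
\end{abstract}

\section*{Introduction}

A \emph{self-map} of a K3 surface $X$ is a dominant rational map $f:X\dashrightarrow X$: it multiplies the volume form by a constant, so it is \'etale wherever it is defined. There are three classical sources of rational maps of degree greater than one between K3 surfaces. These are the quotients by symplectic automorphisms (\cite{Nikulin1}; see \cite{Piroddi} for the maps induced in cohomology when the order is 4), the isogenies of abelian surfaces, and the multiplication maps of genus one fibrations. Their compositions answer several cases of Shafarevich's question on the existence of rational maps between isogenous K3 surfaces (\cite{Ma}), and self-maps are a standard tool to produce rational points (\cite{BT}, \cite{AV}). None of these constructions is available in Picard number one. On the other hand, Voisin found a self-map of degree 16 on the variety of lines of a cubic fourfold, defined over the same field as the cubic (\cite{Voisin}).

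It is conjectured that a very general polarized complex K3 surface has no self-map of degree greater than one. Dedieu related this conjecture to Severi varieties and found numerical constraints on such a map (\cite{Dedieu}, Conj.~1). A proof by degeneration to a union of two rational surfaces was announced by Chen in the preprint \cite{Chen} (see also \cite{KK}), but the question is listed as open in (\cite{Problems}, Problem 8). In any case, a statement on very general surfaces says nothing about those defined over number fields.

In this work we exclude self-maps of all degrees at once, \emph{over the ground field}. We do not prove the conjecture above, which also concerns maps defined over finite extensions of the field of definition of the generic surface. Theorem \ref{B} below is a weak form of it, while Theorem \ref{A} would not follow from it. We use no result of \cite{Chen} or \cite{KK}.

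Section 1 collects what we need on degenerations, valuations and rational surfaces. In Section 2 we describe the action of a self-map on the skeleton of a maximally degenerate K3 surface, and combine it with Manin's obstruction to unirational parametrizations of small degree. The action of automorphisms on the skeleton was studied by Kontsevich and Soibelman (\cite{KS}), and related maps appear in \cite{Chen} for degenerations of type II and in \cite{DL} for rational surfaces. In Section 3 we glue del Pezzo surfaces to obtain degenerations to which the obstruction applies, and we use lattice theory to polarize them in every genus. Section 4 treats the generic polarized K3 surface, and Section 5 the examples over $\mathbb Q$.

Our results are as follows.

\begin{thm}[see Thm.~\ref{overQ}]\label{A}
There is a congruence class of triples of integral quadratic forms in six variables, each member of which defines a K3 surface in $\mathbb P^5_{\mathbb Q}$ with no self-map of degree greater than one over $\mathbb Q$.
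\end{thm}

\begin{thm}[see Thm.~\ref{generic}]\label{B}
For every $g\geq 2$, the generic complex polarized K3 surface of genus $g$ has no self-map of degree greater than one over its field of definition.
\end{thm}

\begin{thm}[see Thm.~\ref{criterion}]
Let $X$ be a K3 surface with a split type III model over a complete discretely valued field $K$ of characteristic zero. Suppose that distinct components $V_1,\dots,V_s$ of the special fibre have Manin orders (Def.~\ref{order}) divisible by $\iota_1,\dots,\iota_s$, where $\sum_j(1-1/\iota_j)>2$. Then every self-map of $X$ over $K$ of degree prime to $\iota_1\cdots\iota_s$ is birational.
\end{thm}

\section{Degenerations}

All K3 surfaces are defined over fields of characteristic zero, and root lattices are negative definite. A bar denotes base change to an algebraic closure.

If $f$ is a self-map of a K3 surface with volume form $\Omega$, then $f^*\Omega=\mu\Omega$ for a constant $\mu$, the \emph{multiplier}. Embed in $\mathbb C$ a finitely generated field of definition. Then $\mu$ is an eigenvalue of $f^*$ on integral cohomology, so it is algebraic, and integrating $\Omega\wedge\overline\Omega$ gives $\deg f=|\mu|^2$. This holds for every complex embedding of $\mathbb Q(\mu)$.

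\subsection{Type III surfaces and their lattices}

\begin{definition}\label{typeIII}
A \emph{type III surface} over a field $k$ is a proper surface $Y=\bigcup_v V_v$ with simple normal crossings, such that:
\begin{enumerate}
\item each $V_v$ is geometrically rational, and its double curves form an anticanonical cycle $D_v$;
\item the triple points are $k$-rational; each double curve is isomorphic to $\mathbb P^1_k$, and its self-intersections in the two components that contain it add up to $-2$;
\item the dual complex is a triangulation of the sphere (multiple edges are allowed).
\end{enumerate}
Denote $\tilde\Lambda\subset\bigoplus_v\Pic(\overline V_v)$ the group of classes whose two degrees on each double curve agree. Let $\xi_v\in\tilde\Lambda$ be the class equal to $-D_v$ on $V_v$, and to $V_v\cap V_w$ on $V_w$ for $w\neq v$. The $\xi_v$ span a subgroup $\Xi$, and we put $\Lambda=\tilde\Lambda/\Xi$.
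\end{definition}

The obstruction to gluing the line bundles that represent an element of $\tilde\Lambda$ lies in the second cohomology of the dual complex with coefficients in $\overline k^*$. It defines the Galois equivariant \emph{period map} $\psi:\tilde\Lambda\to\overline k^*$, whose kernel is $\Pic(\overline Y)$. If the identification along a double curve $D$ is rescaled by $c\in\overline k^*$, then $\psi(L)$ is multiplied by $c^{\pm L\cdot D}$, with a sign that does not depend on $L$. The surface $Y$ is \emph{d-semistable} if and only if $\psi(\Xi)=1$.

\begin{theorem}[\cite{Friedman}, \S 5; \cite{FS}, \S\S 1, 3, 4; see also \cite{AE}]\label{FS}
Let $Y$ be a d-semistable type III surface over $\mathbb C$ with $t$ triple points. Then $Y$ is the special fibre of a semistable degeneration of K3 surfaces, $\omega_Y\simeq\mathcal O_Y$, and $H^1(Y,\mathcal O_Y)=H^0(Y,\Omega^1_{\log})=0$. The limit mixed Hodge structure is of Hodge--Tate type, and its weight two graded piece is the even unimodular lattice $II_{2,18}$. Moreover, $\Lambda$ is identified with $\lambda^\perp\subset II_{2,18}$, for a vector $\lambda$ with $\lambda^2=t$.
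\end{theorem}

\begin{remark}\label{chern}
In particular $H^1(Y,\Omega^1_{\log})=\mathrm{Gr}^1_F\simeq II_{2,18}\otimes\mathbb C$, so the first Chern class induces an injection $(\Pic(Y)/\Xi)\otimes\mathbb C\hookrightarrow H^1(Y,\Omega^1_{\log})$.
\end{remark}

\subsection{Valuations and skeleta}

Let $K$ be a complete discretely valued field of characteristic zero, with ring of integers $R$, uniformizer $\pi$ and perfect residue field $k$. Let $\mathbb K$ be its completed algebraic closure, with value group $\mathbb Q$ and $\pi$ of value 1.

\begin{definition}
A \emph{type III model} of a K3 surface $X$ over $K$ is a proper formal $R$-scheme with generic fibre $X^{an}$, Zariski locally \'etale over
\[\mathrm{Spf}\,R\langle x_0,x_1,x_2\rangle/(x_0\cdots x_r-\pi),\qquad r\in\{0,1,2\},\]
with trivial relative dualizing sheaf, and such that the dual complex of the geometric special fibre is a 2-sphere. It is \emph{split} if its special fibre is a type III surface over $k$.
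\end{definition}

Denote $\Val(X)\subset X_{\mathbb K}^{an}$ the space of real valuations of $\mathbb K(X)$ that extend the valuation of $\mathbb K$. For $x\in\Val(X)$, let $\Gamma_x$ be its value group and $\mathcal H(x)$ the completion of $\mathbb K(X)$ at $x$.

A type III model embeds its geometric dual complex as a compact subset $\Sk(X)\subset\Val(X)$, the \emph{skeleton} (\cite{Ber99}). The vertices are the valuations attached to the components. The points of the other open cells are the valuations that are monomial in $x_0,\dots,x_r$ at the generic point of the corresponding stratum. All of them are \emph{Abhyankar}: the rank of $\Gamma_x/\mathbb Q$ and the transcendence degree of the residue field over $\overline k$ add up to 2.

A self-map $f$ induces by restriction a map $F:\Val(X)\to\Val(X)$, with \emph{local degrees} $d_x=[\mathcal H(x):\mathcal H(F(x))]$. Since $f$ is finite \'etale over a dense Zariski open set, we have the following.

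\begin{theorem}[\cite{Ber93}, \S 3; \cite{Kuhlmann}, Thm.~1.1]\label{finite}
\begin{enumerate}
\item The map $F$ is continuous and open, and the local degrees in each fibre add up to $\deg f$.
\item Every $x$ has arbitrarily small neighbourhoods $W$ such that, for each $y$ close to $F(x)$, the local degrees at the points of $W\cap F^{-1}(y)$ add up to $d_x$.
\item A finite extension of function fields over $\mathbb K$ has no defect at an Abhyankar valuation: its local degree is the product of the index of the value groups and the degree of the residue fields.
\end{enumerate}
\end{theorem}

\subsection{Manin's obstruction}

\begin{definition}\label{order}
Let $V$ be a smooth projective geometrically rational surface over $k$, with $V(k)\neq\emptyset$. Its \emph{Manin order} $\iota(V)$ is the least common multiple of the exponents of the groups $H^1(k',\Pic(\overline V))$, where $k'$ ranges over the finite extensions of $k$.
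\end{definition}

\begin{proposition}[see \cite{Manin}, \S 29]\label{Manin}
The degree $r$ of a dominant rational map $\mathbb P^2_k\dashrightarrow V$ is divisible by $\iota(V)$.
\end{proposition}
\begin{proof}
We can assume $k'=k$. Since $V(k)\neq\emptyset$, the group $H^1(k,\Pic(\overline V))$ embeds in $\Br(V)/\Br(k)$. The pull-back of $\alpha\in\Br(V)$ is unramified on $\mathbb P^2$, so it is a constant class $\alpha_0$. Then $\alpha-\alpha_0$ is split by an extension of degree $r$ of $k(V)$, so it is killed by $r$.
\end{proof}

\section{The action of a self-map on the skeleton}

In this section $X$ is a K3 surface over $K$ with a type III model, $\Omega$ generates the relative dualizing sheaf, and $f$ is a self-map of $X$ over $K$, with degree $d$ and multiplier $\mu$. The characteristic of $k$ may divide $d$. For this reason we detect the skeleton by residues, in the spirit of \cite{KS}, and not by orders of vanishing of $\Omega$.

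\subsection{Residues}

\begin{definition}
A valuation $x\in\Val(X)$ is \emph{irrational} if $\Gamma_x/\mathbb Q$ has rank 2. In this case $\Gamma_x/\mathbb Q\simeq\mathbb Z^2$ and the residue field is $\overline k$. Choose $y_1,y_2\in\mathbb K(X)$ whose values form a basis of $\Gamma_x/\mathbb Q$. By Theorem \ref{finite}.3, $\mathcal H(x)$ is the completion of $\mathbb K(y_1,y_2)$, that is, the field of Laurent series $\sum_{m\in\mathbb Z^2}c_my^m$ whose terms tend to zero at $x$. Define
\[\Res_x\Big(\sum_m c_my^m\,\dlog y_1\wedge\dlog y_2\Big)=c_0.\]
\end{definition}

\begin{proposition}\label{residue}
The map $\Res_x$ is continuous and vanishes on exact forms. For $a,b\in\mathcal H(x)^*$, the residue of $\dlog a\wedge\dlog b$ is the determinant of the classes of $x(a),x(b)$ in $\Gamma_x/\mathbb Q$. Moreover, $x$ is irrational if and only if $F(x)$ is, and in that case
\begin{equation}\label{pullback}
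\mu\Res_x\Omega=\pm\, d_x\Res_{F(x)}\Omega.
\end{equation}
\end{proposition}
\begin{proof}
The first assertion is checked term by term. Every $a\in\mathcal H(x)^*$ can be written as $cy^m(1+\varepsilon)$ with $x(\varepsilon)>0$. The series $\log(1+\varepsilon)$ converges, so $\dlog a-\dlog y^m$ is exact, and the second assertion follows.

The group $\Gamma_{F(x)}$ has finite index in $\Gamma_x$, and for irrational $x$ this index is $d_x$. Expand $\Omega$ in coordinates $y'_1,y'_2$ at $F(x)$, and pull back. The terms with $m\neq0$ are exact, while the pull-back of $\dlog y_1'\wedge\dlog y_2'$ has residue $\pm d_x$. This gives \eqref{pullback}. The same argument for $f=id$ shows that $\Res_x$ depends on the choice of $y_1,y_2$ only up to sign.
\end{proof}

\begin{proposition}\label{intrinsic}
An irrational valuation $x$ belongs to $\Sk(X)$ if and only if $\Res_x\Omega\neq0$. Up to sign, the residue is then a constant $c_z$ that depends only on the open triangle $z$ containing $x$.
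\end{proposition}
\begin{proof}
The centre of $x$ is a closed point $z$ of the geometric special fibre. Take formal coordinates centred at $z$, with $x_0\cdots x_r=\pi$. For $r=0,1,2$ respectively we have
\[\Omega=\varphi\,dx_1\wedge dx_2,\qquad\Omega=\varphi\dlog x_1\wedge dx_2,\qquad\Omega=\varphi\dlog x_1\wedge\dlog x_2,\]
where $\varphi$ is an invertible power series in $x_0,x_1,x_2$ with integral coefficients, which converges at $x$. Eliminate $x_0$.

If $r\leq1$, every term is exact, so $\Res_x\Omega=0$. Also $x\notin\Sk(X)$, because the irrational points of the skeleton lie in its open triangles.

If $r=2$, every term is exact except those that are constant in $x_1,x_2$. Their coefficients add up to an element $c_z$ congruent to $\varphi(0)$ modulo $\pi$, so $c_z\neq0$. Hence $\Res_x\Omega$ is $c_z$ times the determinant of the values of $x_1,x_2$. This is not zero exactly when these values are independent modulo $\mathbb Q$. In that case distinct monomials in $x_1,x_2$ have distinct values modulo $\mathbb Q$, so $x$ is monomial and the determinant is $\pm1$. Conversely, an irrational monomial valuation has independent weights.
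\end{proof}

\begin{remark}\label{galois}
The irrational points are dense in $\Sk(X)$, so the skeleton does not depend on the model. In particular, if $X$ and $f$ descend to a complete subfield $K_0$ over which $K$ is finite, then $\mathrm{Gal}(\overline K/K_0)$ acts on $\Sk(X)$ and commutes with $F$.
\end{remark}

\subsection{The branched cover}

\begin{theorem}\label{cover}
We have $F^{-1}(\Sk(X))=\Sk(X)$, and $F$ restricts to a branched cover of this sphere, of degree $\delta=\sqrt d$. If $w_x$ is its topological ramification index at $x$, then $d_x=\delta w_x$.
\end{theorem}
\begin{proof}
Let $I$ be the set of irrational points of $\Sk(X)$. By \eqref{pullback} and Proposition \ref{intrinsic} we have $F^{-1}(I)=I$. Inverse images under a continuous open map commute with closures, so $F^{-1}(\Sk(X))=\Sk(X)$. The restriction of $F$ to the skeleton is therefore continuous and open, with finite fibres. By Sto\"ilow's theorem (\cite{LP}) it is a branched cover, of some degree $\delta$.

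By Theorem \ref{finite}.2, the local degree is locally constant outside the finite set of ramification points. It has therefore a constant value $e$ there, and $d_x=ew_x$ everywhere. Summing over a fibre gives $d=e\delta$.

Choose $x\in I$ whose forward orbit contains no ramification point: this excludes only countably many points. Let $z_i$ be the triangle containing $F^i(x)$. Then $\mu c_{z_i}=\pm e\,c_{z_{i+1}}$ by \eqref{pullback}. Some triangle occurs twice, so $\mu/e$ is a root of unity. Thus $d=|\mu|^2=e^2$, and $\delta=e$.
\end{proof}

\subsection{Irrational components as orbifold points}

\begin{proposition}\label{divisible}
Suppose that the model is split. Let $b$ be the vertex of $\Sk(X)$ attached to a component $V$. If $x\in F^{-1}(b)$ is not a vertex, then $\iota(V)$ divides $\delta w_x$.
\end{proposition}
\begin{proof}
Since $\Gamma_b=\mathbb Q$, also $\Gamma_x=\mathbb Q$, so the weights of $x$ lie in $\frac1m\mathbb Z$ for some $m$. The field $K'=K(\pi^{1/m})$ has residue field $k$. Restrict $x$ and $b$ to $K'(X)$. The residue field of $b$ is $k(V)$. If $x$ lies in an open triangle, its residue field is generated over $k$ by the two independent elements obtained by dividing $x_1,x_2$ by suitable powers of $\pi^{1/m}$. If $x$ lies in the open edge of a double curve $D\simeq\mathbb P^1_k$, its residue field is generated over $k(D)$ by one such element.

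In both cases the residue field of $x$ is purely transcendental over $k$, so $f$ induces a dominant rational map $\mathbb P^2_k\dashrightarrow V$. Its base change to $\overline k$ is the residue field extension of $\mathcal H(x)/\mathcal H(b)$. By Theorem \ref{finite}.3 its degree is $d_x=\delta w_x$, and we apply Proposition \ref{Manin}.
\end{proof}

\begin{theorem}\label{criterion}
Let $X$ have a split type III model. Let $V_1,\dots,V_s$ be distinct components of the special fibre, and let $\iota_j$ be a positive divisor of $\iota(V_j)$. If $\sum_j(1-1/\iota_j)>2$, every self-map of $X$ over $K$ of degree prime to $\iota_1\cdots\iota_s$ has degree one.
\end{theorem}
\begin{proof}
Let $b_j$ be the vertex of $V_j$, and let $\nu$ be the total number of vertices. Since $\delta$ is prime to $\iota_j$, Proposition \ref{divisible} gives $w_x\geq\iota_j$ for every $x\in F^{-1}(b_j)$ that is not a vertex. Together with the Riemann--Hurwitz formula $\sum_x(w_x-1)=2\delta-2$, this yields
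\[(s-2)\delta+2\leq\#F^{-1}\{b_1,\dots,b_s\}\leq\nu+\delta\sum_j\frac1{\iota_j}.\]
Hence $\delta$ is bounded in terms of the model. The bound applies to all the iterates of $f$, whose degrees are the powers of $d$, so $d=1$.
\end{proof}

\section{A degeneration with three irrational components}

Fix an integer $n\geq1$, and write $n=j^2n_0$ with $n_0$ squarefree. We construct a K3 surface with a primitive class of square $2n$, to which Theorem \ref{criterion} applies with $(\iota_1,\iota_2,\iota_3)=(6,6,2)$.

\subsection{The surface $Y$}

Tile $\mathbb C$ by unit equilateral triangles with vertices in $\mathbb Z[\zeta]$, where $\zeta=(1+\sqrt{-3})/2$. For integers $0<2u<a$, consider the quadrilateral with vertices $u,\ a,\ a\zeta,\ 2u\zeta$. Its angles are $90^\circ,60^\circ,60^\circ,150^\circ$, its sides lie on axes of symmetry of the tiling, and its area is that of $N=a^2-2u^2$ triangles.

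Its double is therefore a triangulated sphere with $2N$ triangles, of the kind studied by Thurston (\cite{Thurston}). Four vertices have valence $3,2,2,5$, and the others have valence 6. There are no loops: the only edges cut by the boundary are those that cross the side $[u,2u\zeta]$, and their remaining endpoint is interior to the quadrilateral. We use four of these triangulations.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(a,u)$ & $(3,1)$ & $(6,1)$ & $(4,1)$ & $(5,2)$\\
\hline
$N$ & 7 & 34 & 14 & 17\\
\hline
$N$ mod 3 & 1 & 1 & 2 & 2\\
\hline
\end{tabular}
\end{center}

For at least one of the pairs $\{7,34\}$, $\{14,17\}$, neither of the two numbers $-n_0N$ is a square in $\mathbb Q_3$. Within a pair, the 2-adic valuations have different parity. We can therefore fix a triangulation such that
\begin{equation}\label{nonsplit}
-n_0N\ \text{is a square neither in}\ \mathbb Q_2\ \text{nor in}\ \mathbb Q_3.
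\end{equation}

To a vertex of valence $r$ we attach a del Pezzo surface of degree $r$, with an anticanonical cycle of $r$ curves of square $-1$. Let $k_0$ be the function field over $\overline{\mathbb Q}$ of the variety that parametrizes two smooth cubic surfaces $S,S'$, a point of $S$, and an ordered triangle of lines on $S'$. The Galois group of the 27 lines on the generic cubic surface is the Weyl group $W(E_6)$ (\cite{Harris}), and the stabilizer of an ordered triangle is $W(D_4)$. So the Galois group of $k_0$ acts on the lines of $S$ and $S'$ as $W(E_6)\times W(D_4)$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$r$ & $V_v$ & $D_v$ & $D_v^\perp$\\
\hline
2 & blow-up of $S$ at the point & exceptional curve, tangent section & $E_6$\\
3 & $S'$ & the triangle & $D_4$\\
5 & split quintic del Pezzo & a pentagon of lines & 0\\
6 & split sextic del Pezzo & the hexagon of lines & 0\\
\hline
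\end{tabular}
\end{center}

Here $D_v^\perp\subset\Pic(\overline V_v)$ is the lattice orthogonal to all the components of $D_v$, and for $r=2$ we mean the strict transform of the tangent section. The two nodes of that cycle are defined over an extension $k_1/k_0$ of degree at most 2. Gluing the $V_v$ according to the triangulation, we get a type III surface $Y$ over $k_1$. The gluing will be adjusted in Section \ref{smoothing}.

\begin{proposition}\label{orders}
Let $c\in W(E_6)$ be a Coxeter element. If the image of the Galois group contains $\gamma=(c^2,-1)$, then the Manin order is divisible by 6 for both components of degree 2, and by 2 for the component of degree 3. The image contains $\gamma$ over every abelian extension of $k_1$.
\end{proposition}
\begin{proof}
For a cyclic group $\langle\sigma\rangle$, the group $H^1(\langle\sigma\rangle,\Pic)$ is the kernel of the norm modulo $(1-\sigma)\Pic$.

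The element $\sigma=c^4$ has order 3 and no fixed vector in $E_6$. The kernel of the norm is $E_6$, and $(1-\sigma)\Pic\subset(1-\sigma)E_6^*$, which has index $27/3=9$ in $E_6$. So $H^1$ is a non-trivial 3-group.

The element $c^6\in W(E_6)$ is conjugate to the longest one, so its $(-1)$-eigenlattice is $D_4$. The same is true of $-1\in W(D_4)$. For these involutions $(1-\sigma)\Pic\subset 2D_4^*$, which has index 4 in $D_4$. So $H^1$ is a non-trivial 2-group.

Over an abelian extension of $k_1$, the image of the Galois group contains the second derived subgroup of $W(E_6)\times W(D_4)$. Its first factor is the simple subgroup of index 2 of $W(E_6)$, which contains $c^2$. Its second factor contains the even sign changes in $W(D_4)=(\mathbb Z/2\mathbb Z)^3\rtimes S_4$, among which is $-1$.
\end{proof}

\subsection{The lattice $M$}

The kernel of the degree map $\tilde\Lambda\to\mathbb Z^{\{\text{edges}\}}$ is $Q=\bigoplus_vD_v^\perp=E_6^{\oplus2}\oplus D_4$. Denote $P=Q^\perp\subset\tilde\Lambda$. It contains $\Xi$ and the class $A=(-K_{V_v})_v$, and the Galois group acts trivially on it.

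\begin{remark}\label{gluing}
The degree map is injective on $P$, and $\psi(P)\subset k_1^*$. Hence, rescaling the identifications along the double curves by radicals of elements of $k_1$, we can make $\psi|_P$ equal to any given character of finite order. The resulting surface is defined over a finite abelian extension of $k_1$.
\end{remark}

In particular $Y$ can be made d-semistable. By Theorem \ref{FS} we have $Q\subset\Lambda=\lambda^\perp\subset II_{2,18}$, with $\lambda^2=2N$. Denote $M$ the orthogonal complement of $Q$ in $II_{2,18}$, so that $\lambda\in M$ and $P/\Xi=M\cap\lambda^\perp$.

\begin{proposition}\label{class}
The lattice $M\cap\lambda^\perp$ has rank 3, and it contains a primitive vector $H_0$ with $H_0^2=2n_0$.
\end{proposition}
\begin{proof}
The discriminant form of $Q$ is anisotropic. Thus $Q$ is primitive, and $M$ is a maximal even lattice of signature $(2,2)$ and determinant 36. An isotropic quaternary space of square determinant is hyperbolic, and its maximal lattices are unimodular. So $M\otimes\mathbb Q_p$ is anisotropic exactly for $p=2,3$, and $M\otimes\mathbb Q$ is the quaternion algebra $B$ of discriminant 6, with the bilinear form $\Trd(x\overline y)$. Maximal lattices in an indefinite rational quadratic space of dimension at least 3 are isometric (\cite{OMeara}, \S 104). We can therefore identify $M$ with a maximal order $\mathcal O\subset B$, and $\Nrd\lambda=N$.

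By \eqref{nonsplit}, the field $\mathbb Q(\sqrt{-n_0N})$ embeds in $B$. As $B$ is indefinite, its maximal orders are conjugate, so there is $y\in\mathcal O$ with $\Trd y=0$ and $\Nrd y=n_0N$. It lies in a left ideal $J$ of reduced norm $N$.

Since $N$ is squarefree, the units of norm one of $\mathcal O$ act transitively on such ideals by right multiplication. Indeed, the ideal of norm $p$ is unique for $p\mid6$, the ideals of norm $p$ are parametrized by $\mathbb P^1(\mathbb F_p)$ for $p\nmid6$, and strong approximation applies (\cite{Voight}, Ch.~28). Choose a unit $\varepsilon$ with $J\varepsilon=\mathcal O\overline\lambda$, and write $\varepsilon^{-1}y\varepsilon=H_0\overline\lambda$ with $H_0\in\mathcal O$. Then $\Trd(H_0\overline\lambda)=0$ and $\Nrd H_0=n_0$. The vector $H_0$ is primitive because $n_0$ is squarefree.
\end{proof}

\subsection{The smoothing of $Y$}\label{smoothing}

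Using Remark \ref{gluing}, choose the gluing so that $\psi|_P$ has finite order, $\psi(\Xi)=1$, and $\psi(H_0)$ has order exactly $j$. We obtain a d-semistable surface $Y$ over a finite abelian extension $k_2/k_1$. Denote $P_0=P\cap\ker\psi$. Since $Y$ has a rational point, the elements of $P_0$ are line bundles over $k_2$. They include a positive multiple of $A$, which is ample, and a lift $H$ of $jH_0$.

\begin{theorem}\label{existence}
There is a K3 surface $X$ over a field $K$ such that:
\begin{enumerate}
\item $X$ has a split type III model with three components of Manin orders divisible by $6,6,2$;
\item $X(K)\neq\emptyset$, the group $\Pic(X)$ has rank at least 3, and it contains a class of square $2n$ that is primitive in $\Pic(\overline X)$.
\end{enumerate}
We can take $K=k((\pi))$ with $k\supset\mathbb C$. We can also take $K=\mathbb Q_p$, for infinitely many primes $p$.
\end{theorem}
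\begin{proof}
Give $Y$ its semistable log structure (\cite{KN}, \S 1). By Theorem \ref{FS} and Remark \ref{chern},
\begin{equation}\label{vanishing}
\omega_Y\simeq\mathcal O_Y,\qquad H^1(\mathcal O_Y)=H^0(\Omega^1_{\log})=0,\qquad c_1:(P_0/\Xi)\otimes k\hookrightarrow H^1(\Omega^1_{\log})
\end{equation}
for $k=k_2$. In the first case, let $k$ be the fraction field of $k_2\otimes_{\overline{\mathbb Q}}\mathbb C$, and $R=k[[\pi]]$. This does not change the image of the Galois group.

In the second case, spread out $Y$, its log structure, the line bundles in $P_0$, and the geometrically connected Galois cover that splits the lines. We get a base of finite type over a ring of algebraic integers, which we shrink so that \eqref{vanishing} holds on every fibre. By the Chebotarev theorem for varieties over finite fields, for every large completely split prime $p$ the base has an $\mathbb F_p$-point whose Frobenius is conjugate to $\gamma$. Take such a point with $p\nmid n$, replace $Y$ by its fibre, and put $k=\mathbb F_p$, $R=\mathbb Z_p$. In both cases the components have the required Manin orders, by Proposition \ref{orders}.

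We lift $Y$ and the line bundles in $P_0$ to $R/\pi^m$, by induction on $m$. Log smooth liftings to the next order are obstructed by $H^2(T_{\log})$, and they form a torsor under $H^1(T_{\log})$ (\cite{Kato}, Prop.~3.14). The first group is dual to $H^0(\Omega^1_{\log})$, so it vanishes. For a given lifting, the obstruction to extending line bundles is a homomorphism $o:P_0\to H^2(\mathcal O_Y)$. It vanishes on $\Xi$, because the line bundles $\xi_v$ come from the log structure. Changing the lifting by $\kappa\in H^1(T_{\log})$ adds $\kappa\cup c_1(L)$ to $o(L)$. By \eqref{vanishing} and Serre duality, we can choose $\kappa$ so that $o=0$.

The limit is a formal scheme with an ample line bundle, so it is a projective strictly semistable $R$-scheme. Since $H^1(\mathcal O_Y)=0$, its dualizing sheaf is trivial and its generic fibre $X$ is a K3 surface. The toric components of $Y$ contain smooth $k$-points of $Y$, so $X(K)\neq\emptyset$. The lattice $P_0/\Xi$ is nondegenerate of rank 3, so it embeds in $\Pic(X)$, and $H^2=2n$.

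Suppose that $H$ is divisible by a prime $\ell$ in $\Pic(\overline X)$. Then $\ell\mid n$, so $\ell$ is invertible in $k$. The first sheaf of nearby cycles of $\mu_\ell$ is the cokernel of $\mathbb Z/\ell\to\bigoplus_v(\mathbb Z/\ell)_{\overline V_v}$, and $H^1(\overline Y,\mathbb Z/\ell)=0$. Therefore the kernel of $H^2(\overline Y,\mu_\ell)\to H^2(\overline X,\mu_\ell)$ is spanned by the classes of the $\xi_v$. By the Kummer sequence, $H\in\ell\Pic(\overline Y)+\Xi$. As $H_0$ is primitive in $\Lambda$, this gives $\ell\mid j$ and $\psi(H_0)^{j/\ell}=1$, contrary to the choice of $\psi$.
\end{proof}

\begin{corollary}\label{primeto6}
The surface $X$ has no self-map over $K$ of degree greater than one and prime to 6.
\end{corollary}
\begin{proof}
We have $\frac56+\frac56+\frac12>2$, so Theorem \ref{criterion} applies.
\end{proof}

\section{The generic polarized K3 surface}

Fix $g\geq2$. Let $\mathcal S_g$ be the open subscheme of the complex Hilbert scheme that parametrizes K3 surfaces with at most rational double points, embedded by $|3H|$, where $H$ is primitive and ample with $H^2=2g-2$. It is smooth and irreducible (see \cite{Huybrechts}, Ch.~5, 6). The \emph{generic K3 surface of genus $g$} is the generic fibre $X_g$ of the universal family, and its field of definition is $\mathbb C(\mathcal S_g)$. A self-map over the generic point of the moduli stack would pull back to a self-map of $X_g$.

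\subsection{Specialization of self-maps}

\begin{proposition}\label{dvr}
Consider a flat projective family of K3 surfaces with at most rational double points, over a discrete valuation ring containing $\mathbb Q$. A self-map of the generic fibre specializes to a self-map of the special fibre, of the same degree.
\end{proposition}
\begin{proof}
By properness, the map extends to the generic point of the special fibre. To check that its restriction $f_0$ is dominant we can make a finite base change, and pass to a simultaneous resolution. The multiplier $\mu$ is algebraic and not zero, so it is a unit. The identity $f^*\Omega=\mu\Omega$ between relative forms shows that $f_0$ is dominant with multiplier $\mu$, so its degree is $|\mu|^2$.
\end{proof}

\begin{corollary}\label{everywhere}
Suppose that $X_g$ has a self-map of degree $d$ over $\mathbb C(\mathcal S_g)$. Let $X$ be a K3 surface over a field $K\supset\mathbb C$, with $X(K)\neq\emptyset$ and with a primitive Galois invariant class of square $2g-2$ in $\Pic(\overline X)$. Then $X$ has a self-map of degree $d$ over $K$.
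\end{corollary}
\begin{proof}
Up to sign, the class lies in the positive cone. Its orbit under the Weyl group contains a unique nef class $H$, which is again Galois invariant. Since $X(K)\neq\emptyset$, it is a line bundle over $K$. The image of $X$ under $|3H|$ is birational to $X$, and defines a $K$-point of $\mathcal S_g$. A regular system of parameters at the underlying point joins it to the generic point by a chain of discrete valuation rings, the residue field of each being the fraction field of the next. Apply Proposition \ref{dvr} at each step.
\end{proof}

\subsection{Non-symplectic automorphisms of order 2 and 3}

By (\cite{Nikulin2}, \S 4) and (\cite{AS}, Table 2), there are complex K3 surfaces $Z$ with a non-symplectic automorphism $\sigma$ of order $\ell$ as follows.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\ell$ & $H^2(Z,\mathbb Z)^{\sigma}$ & fixed locus\\
\hline
2 & $\langle2\rangle\oplus\langle-2\rangle^{\oplus2}$ & a curve of genus 8\\
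3 & $U(3)\oplus A_2^{\oplus2}$ & a curve of genus 2, and two points\\
\hline
\end{tabular}
\end{center}

Both lattices are primitive in $\Pic(Z)$, and both represent primitively every positive even integer $2n$. In the first, solve $n=x^2-y^2-z^2$ with $x=y+1$ and $z\in\{0,1\}$. In the second, write $2n=6b-2i$ with $i\in\{0,1,2\}$, and add to $(1,b)\in U(3)$ a root from each of $i$ copies of $A_2$.

\begin{proposition}\label{fixed}
A self-map $f$ of $Z$ that commutes with $\sigma$ has degree $d\equiv1$ modulo $\ell$.
\end{proposition}
\begin{proof}
Let $C$ be the fixed curve. Since $f$ is \'etale where it is defined, $f(C)$ is a fixed curve, so it is $C$. As $C$ has genus at least 2, $f|_C$ has degree one.

Let $Z'\to Z$ be the normalization of the target in the function field of the source; $\sigma$ acts on $Z'$. Every ramification curve is exceptional over the source, hence rational. So $Z'\to Z$ is \'etale over a general point $y\in C$, and $\sigma$ permutes the $d$ points of the fibre. A fixed point of this fibre lies on a pointwise fixed curve of $Z'$ that dominates $C$. Such a curve is not rational, so it is the strict transform of a curve of the source, which must be $C$. Thus exactly one point of the fibre is fixed.
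\end{proof}

\begin{theorem}\label{generic}
For every $g\geq2$, each self-map of $X_g$ over $\mathbb C(\mathcal S_g)$ has degree one.
\end{theorem}
\begin{proof}
Let $d$ be the degree of a self-map, and let $(Z,\sigma)$ be as in the table. Twist $Z$ by $\sigma$ along the cyclic extension $\mathbb C((s^{1/\ell}))/\mathbb C((s))$. The twist has a rational point, given by a fixed point of $\sigma$, and a primitive invariant class of square $2g-2$. By Corollary \ref{everywhere}, it has a self-map of degree $d$. This is a self-map of $Z$ over $\mathbb C((s^{1/\ell}))$ that commutes with the diagonal action of $\sigma$ and of a generator of the Galois group. Its specialization at $s=0$ has degree $d$ by Proposition \ref{dvr}, and it commutes with $\sigma$. By Proposition \ref{fixed} for $\ell=2,3$, the degree $d$ is prime to 6.

Now take the surface of Theorem \ref{existence}, with $n=g-1$ and $K\supset\mathbb C$. By Corollary \ref{everywhere} it has a self-map of degree $d$ over $K$, and Corollary \ref{primeto6} gives $d=1$.
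\end{proof}

\begin{corollary}
The geometric generic surface $\overline X_g$ has no self-map of degree greater than one if and only if its self-maps are determined by their action on $H^2(\overline X_g,\mathbb Q_\ell)$.
\end{corollary}
\begin{proof}
Automorphisms of a K3 surface are determined by their action on $H^2$, which gives one implication. For the other, $\overline X_g$ has Picard number one, and its transcendental Hodge structure has only scalar endomorphisms. So $f^*$ is a scalar both on the polarization and on its orthogonal complement, and all the Galois conjugates of $f$ act on $H^2$ in the same way. If this forces them to be equal, then $f$ descends to $\mathbb C(\mathcal S_g)$, and Theorem \ref{generic} applies.
\end{proof}

\section{Examples in $\mathbb P^5_{\mathbb Q}$}

We impose conditions at two primes. The first forces the degree of a self-map to be prime to 6, and the second excludes those degrees.

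\subsection{A degeneration to eight planes}

Let $q$ be a large prime, $E/\mathbb Q_q$ the unramified extension of degree 6, and $E'$ its cubic subfield. Identify $\mathbb Z_q^6$ with $\mathcal O_E$, and $\mathbb Z_q^3$ with $\mathcal O_{E'}$. For a quadratic map $G:\mathcal O_E\to\mathcal O_{E'}$, the equation $N_{E/E'}(z)=qG(z)$ defines an intersection $X$ of three quadrics in $\mathbb P^5_{\mathbb Q_q}$. Over $E$, in terms of the conjugates $z_0,\dots,z_5$ of $z$, it reads
\begin{equation}\label{cube}
z_0z_3=qG_0,\qquad z_1z_4=qG_1,\qquad z_2z_5=qG_2.
\end{equation}
The special fibre consists of eight planes, meeting along twelve lines and at the six coordinate points. We require that, modulo $q$, no $G_i$ vanishes at these points, and each $G_i$ has simple zeros on these lines. This is a non-empty Zariski open condition, so it can be satisfied for large $q$. It depends only on the three quadrics modulo $q^2$.

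\begin{proposition}\label{rotation}
The surface $X$ is a K3 surface, and each of its self-maps over $\mathbb Q_q$ has degree prime to 6.
\end{proposition}
\begin{proof}
Over $\mathcal O_E$, the scheme \eqref{cube} is semistable except at finitely many points. There are 24 on the lines, with local equation $xy=qz$, and the six coordinate points, with local equations $xy=zw=q$. Blowing up the planes one after the other gives a small resolution, which is strictly semistable with trivial dualizing sheaf. Each coordinate point contributes to the skeleton a square of monomial valuations, divided in two triangles.

For a valuation $x$, put $u_i=x(z_i)-\min_jx(z_j)$. On each square $u_i+u_{i+3}=1$, and the functions $y_i=u_i-\frac12$, $i=0,1,2$, identify the skeleton with the boundary of the cube $[-\frac12,\frac12]^3$. So we have a type III model over $E$.

By Remark \ref{galois}, a lift of Frobenius acts on the skeleton and commutes with $F$. It permutes the $z_i$ cyclically, so it or its inverse acts as
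\[\rho:(y_0,y_1,y_2)\mapsto(y_1,y_2,-y_0).\]
Since $\rho^3=-id$, the degree $\delta$ is odd by the Borsuk--Ulam theorem.

The map $\rho^2$ is a rotation of order 3, with two antipodal fixed points $b,-b$. The map $F$ commutes with $\rho^2$ and $-id$, so it permutes these two points. Thus the fibre over $b$ consists of one of them and of free orbits of $\rho^2$. At the fixed point the ramification index is $\pm1$ modulo 3, as it is the winding number of an equivariant map between punctured discs. Therefore $3\nmid\delta$, and $d=\delta^2$ is prime to 6.
\end{proof}

\subsection{Approximation}

\begin{proposition}\label{open}
Let $\mathcal X\to S$ be a smooth projective family of K3 surfaces over a smooth $K$-variety. If the fibre over $s_0\in S(K)$ has a type III model, then the fibre over every $s\in S(K)$ close to $s_0$ has a type III model with the same special fibre.
\end{proposition}
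\begin{proof}
We can assume that $S$ is affine. Let $\mathbb D_r\subset S^{an}$ be a polydisc of radius $r$ centred at $s_0$. Cover the model by finitely many affine open sets $\mathrm{Spf}\,A_i$, with intersections $\mathrm{Spf}\,A_{ij}$, and let $U_i,U_{ij}$ be their generic fibres.

By Jouanolou's trick, there is a torsor $\mathcal Y\to\mathcal X$ under a vector bundle, with $\mathcal Y$ affine. The inclusion of the affinoid $U_i$ lifts to $\mathcal Y$. Since $\mathcal Y$ is affine and smooth over $S$, the implicit function theorem (\cite{Elkik}) extends this lift to $U_i\times\mathbb D_r$ for small $r$. We obtain maps $U_i\times\mathbb D_r\to\mathcal X^{an}$ over $\mathbb D_r$, \'etale along the central fibre.

Two quasi-compact open subsets of a quasi-compact rigid space over $\mathbb D_r$ that have the same central fibre coincide after shrinking $r$. Apply this to the images of these maps, to their fibre products and to their diagonals. For small $r$, the maps are open immersions that cover the family over $\mathbb D_r$, and they overlap along the sets $U_{ij}\times\mathbb D_r$.

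The transition maps are the identity at $s_0$. After shrinking $r$ again, for each $s\in\mathbb D_r(K)$ they move a finite set of topological generators of $A_{ij}$ by elements of $\pi A_{ij}$. So they are automorphisms of $A_{ij}$ congruent to the identity modulo $\pi$. Regluing the $\mathrm{Spf}\,A_i$ with them gives a model of $\mathcal X_s$ with the same special fibre $Y$. Since $\omega_Y$ is trivial and $\chi(\mathcal O_Y)=2$, we have $H^1(\mathcal O_Y)=0$, so the dualizing sheaf of the new model is trivial.
\end{proof}

\begin{theorem}\label{overQ}
There are an integer $m\geq1$ and a class modulo $m$ of triples of integral quadratic forms in six variables with the following property. Each triple in the class defines a K3 surface in $\mathbb P^5_{\mathbb Q}$, all of whose self-maps over $\mathbb Q$ have degree one. In particular, this holds for a positive proportion of the triples, ordered by the size of their coefficients.
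\end{theorem}
\begin{proof}
Let $X$ be the surface of Theorem \ref{existence}, with $n=4$ and $K=\mathbb Q_p$, $p\neq q$, and let $H$ be its primitive class of square 8. We deform $X$ in two steps to an intersection of three quadrics. By Proposition \ref{open}, small deformations keep a model with the same special fibre. By Baire's theorem, they can be chosen outside any countable family of proper subvarieties of a smooth irreducible base.

Only finitely many $(-2)$-classes of $\overline X$ are orthogonal to $H$, and $\Pic(X)$ has rank at least 3. So there is an ample $A'\in\Pic(X)$ such that $\mathbb QA'+\mathbb QH$ is a plane containing none of them. The triple $(X,A',H)$ has a versal projective deformation over a smooth base, and the geometric Picard group of a very general fibre spans this plane. Replacing $X$ by a nearby such fibre, we can assume that no $(-2)$-class is orthogonal to $H$. As in the proof of Corollary \ref{everywhere}, we can then assume that $H$ is ample.

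Next, deform the polarized surface $(X,H)$ to one of geometric Picard number one. This is a smooth intersection of three quadrics in $\mathbb P^5_{\mathbb Q_p}$ (\cite{SaintDonat}). Apply Proposition \ref{open} to the family of all such intersections. We find a congruence class of triples of quadratic forms, modulo a power of $p$, all of which define K3 surfaces satisfying the first condition of Theorem \ref{existence}.

By the Chinese remainder theorem, we can combine this class with the class modulo $q^2$ of Proposition \ref{rotation}. For a triple in the resulting class, a self-map over $\mathbb Q$ has degree prime to 6, by Proposition \ref{rotation}. It has therefore degree one, by Theorem \ref{criterion} applied over $\mathbb Q_p$.
\end{proof}

\begin{remark}
The Manin orders become 1 once the residue field splits the components. The method therefore gives no information on self-maps defined over $\overline{\mathbb Q}$.
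\end{remark}

\end{document}
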